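# On the Optimal Memory-Load Tradeoff of Coded Caching with Symmetric Demand Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In coded caching with heterogeneous interests, each user requests files only from its own demand set. Brunero and Elia proposed a symmetric model of this situation, in which every set of $\alpha$ out of $K$ users shares an interest in the same number of files. They derived a converse bound for selfish uncoded placement, where each user stores bits only of files that it may request, and met the bound for special demands. This paper determines the optimal worst-case load under selfish uncoded placement for all parameters. We give an explicit linear scheme that meets their bound for every demand, with a subpacketization independent of $K$. We then drop the selfishness constraint. A weighted selection of acyclic index coding inequalities shows that memory sharing between the Maddah-Ali–Niesen scheme and caching the whole demand set is optimal under uncoded placement within a factor of $\min\{4/3,(K-1)/(K-\alpha+1)\}$. Moreover, the Maddah-Ali–Niesen scheme, which ignores the demand sets, is exactly optimal under uncoded placement at every integer cache redundancy $t$ with $(t+1)^3\le\alpha(\alpha-t)$. Finally, we obtain the exact selfish tradeoff for shared caches.

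## I. Introduction

Content stored near the users before their requests are known can shorten the later transmission in two ways. Part of each request is served locally, and the remaining stored bits act as side information for coded multicasting. Maddah-Ali and Niesen (MAN) [1] quantified both gains for a server that holds $N$ files and broadcasts to $K$ users, each with room for $M$ files. When $t=KM/N$ is an integer, their scheme has load $(K-t)/(t+1)$. For $N\ge K$, no scheme with uncoded placement has a smaller worst-case load [2], [3]. These results assume that any user may ask for any file.

*Coded caching with symmetric demand sets.* Brunero and Elia [4] introduced a model in which each file is of interest to exactly $\alpha$ users, and all $\alpha$-subsets of users have equally many files. The parameter $\alpha$ interpolates between disjoint interests and the MAN model. A placement is called *selfish* if no user stores bits of a file that it will never request. Such a placement increases the local caching gain but removes multicasting opportunities.

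A lower bound on the worst-case load of selfish uncoded placement was proved in [4], and it can exceed the MAN load by an unbounded factor. Matching schemes were given there for the so-called $\alpha$-demands, and for circular demands in a few small instances. To our knowledge, two questions have remained open:

1. Can the bound be achieved for all demands?
2. How much can be gained from knowing the demand sets if the placement need not be selfish?

*Relation to the existing works.* Exact tradeoffs with different demand sets are known in several two-user cases [6], [7]. Schemes and order optimality results for libraries made of common and group-specific files appear in [8], [9].

Our starting point is the work of Wan, Cheng, Kobayashi and Caire [5], who solved a ring model of location-based content under uncoded placement. They observed that restricted demand sets make many of the acyclic inequalities of [2] redundant, so that averaging all of them gives a loose bound. They therefore paired each retained order of the users with specially chosen demands. The circular demands of [4] are another selection of this kind.

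We develop this idea into a family of weighted selections indexed by an integer $\tau$. Under the $\tau$-th selection, all bits cached by exactly $\tau$ users contribute equally to the bound, whichever users cache them. The last member of the family recovers the bound of [4], and its terms indicate what a matching scheme should transmit.

That scheme follows the minrank view of index coding [10], and extends the partial-clique saving of Birk and Kol [11], in transposed form, to exterior powers. Determinants and exterior algebra were used earlier for regenerating codes [12], [13]. A determinant-based delivery for cyclic multiaccess caching, which is a different problem, was recently given in [14].

*Our Contributions.*

- We characterize the optimal worst-case load under selfish uncoded placement for all parameters. The converse is that of [4], and the scheme for arbitrary demands is new.
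- We prove a converse for arbitrary uncoded placement. It is tight at the integer values of $t$ up to about $\alpha^{2/3}$, and is always within a factor of $4/3$ of an achievable load.
- We characterize the selfish tradeoff when the caches serve unequal numbers of users.

*Paper Organization.* Section II gives the model and the known results that we use. Section III states the main results and develops the scheme and the converse. Section IV treats shared caches, and Section V concludes. The multiplicative gaps are computed in the Appendix.

*Notation Convention.* We write $[a:b]=\{a,\dots,b\}$ and $[n]=[1:n]$, and set $\binom{x}{y}=0$ for $x<y$. The $t$-th exterior power of a vector space $E$ is $\Lambda^tE$. Given vectors $e_1,\dots,e_K$ and a set $\mathcal T=\{j_1<\dots<j_t\}$, we put $e_{\mathcal T}=e_{j_1}\wedge\dots\wedge e_{j_t}$. For $j\in\mathcal T$, the same product with the factor $e_j$ replaced in place by $e_k$ is written $e_{\mathcal T[j\to k]}$.

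## II. System Model and Related Results

### A. System Model

Fix integers $K\ge3$, $\alpha\in[2:K-1]$ and $f\ge1$, and let $\beta=K-\alpha$. In the $(K,\alpha,f)$ problem, the server has $N=f\binom K\alpha$ independent files $W_1,\dots,W_N$, each of $B$ uniform bits. File $n$ has an *audience* $\mathcal S(n)\subseteq[K]$ of size $\alpha$, and every $\alpha$-subset of $[K]$ is the audience of exactly $f$ files. The demand set of user $k$ is $\mathcal D_k=\{n:k\in\mathcal S(n)\}$, which has $N\alpha/K$ elements. We measure the memory by $t=KM/N\in[0,\alpha]$.

*Cache Placement Phase.* Before the demands are known, each user copies at most $MB$ library bits into its cache. Let $W_{n,\mathcal T}$ denote the bits of $W_n$ cached by exactly the users in $\mathcal T$. The placement is selfish if $W_{n,\mathcal T}$ is empty whenever $\mathcal T\not\subseteq\mathcal S(n)$.

*Delivery Phase.* User $k$ requests a file $d_k\in\mathcal D_k$, and the demand vector is revealed to everyone. The server broadcasts at most $RB$ bits without error. Each user must recover its file from the broadcast and its cache.

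*Objective.* Let $R^\star_{\rm u}(t)$ be the infimum, over all file sizes and all such schemes, of the loads $R$ that suffice for every demand vector. Let $R^\star_{\rm s}(t)$ be the same infimum over selfish placements.

### B. The MAN Scheme and the Known Converse Bounds

The MAN scheme [1] serves arbitrary demands, so it applies to our problem. For integer $t$, its load is
$$R_{\rm MAN}(t)=\frac{K-t}{t+1}.\tag{1}$$

The acyclic bound [2] states that for every uncoded placement, every order $(u_1,\dots,u_K)$ of the users, and every admissible demand vector with distinct entries,
$$R\ge\sum_{i\in[K]}\ \sum_{\mathcal T\subseteq[K]\setminus\{u_1,\dots,u_i\}}\frac{|W_{d_{u_i},\mathcal T}|}{B}.\tag{2}$$

Brunero and Elia [4] showed that $R^\star_{\rm s}$ is at least the lower convex envelope of the points $(t,R_{\rm sel}(t))$, $t\in[0:\alpha]$, where
$$R_{\rm sel}(t)=\frac{\binom{\alpha}{t+1}+\beta\binom{\alpha-1}{t}}{\binom\alpha t}=\frac{\alpha-t}{t+1}+\beta\Big(1-\frac t\alpha\Big).\tag{3}$$

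## III. Main Results

**Theorem 1.** *For every $(K,\alpha,f)$ problem, $R^\star_{\rm s}$ equals the lower convex envelope of the points $(t,R_{\rm sel}(t))$, $t\in[0:\alpha]$. Each of these points is achieved by a linear scheme with $\binom\alpha t$ subfiles per file, over any finite field with at least $K$ elements.*

*Proof.* *Achievability.* For $t=0$, the server sends the requested files. For $t=\alpha$, each user caches its whole demand set. The remaining integer points are achieved in Section III-A, and memory sharing gives the envelope.

*Converse.* This is the bound of [4]. It is also a special case of the converse in Section III-B. ∎

**Remark 1 (From the tight inequalities to the scheme).** The numerator of (3) equals
$$(\beta+1)\binom{\alpha-1}{t}+\binom{\alpha-1}{t+1}.\tag{4}$$
In the inequalities that prove (3), each of the first $\beta+1$ users contributes all of its $\binom{\alpha-1}t$ missing subfiles. The last $\alpha-1$ users contribute only $\binom{\alpha-1}{t+1}$ subfiles in total. These two numbers are the dimensions of $\Lambda^tE$ and $\Lambda^{t+1}E$ when $\dim E=\alpha-1$. Accordingly, our scheme sends $\beta+1$ vectors of the first space and one vector of the second.

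We next allow any uncoded placement. Let $\overline R$ be the lower convex envelope of $(\alpha,0)$ and the points $(m,R_{\rm MAN}(m))$, $m\in[0:\alpha-1]$. Memory sharing gives $R^\star_{\rm u}\le\overline R$.

**Theorem 2.** *For every $(K,\alpha,f)$ problem, the following statements hold.*

1. *If $t$ is an integer with $(t+1)^3\le\alpha(\alpha-t)$, then*
$$R^\star_{\rm u}(t)=\overline R(t)=\frac{K-t}{t+1}.$$
*Also, $R^\star_{\rm u}(t)=\overline R(t)$ for all $t\in[0,1]$.*
2. *For all $t\in[0,\alpha]$,*
$$\overline R(t)\le\min\Big\{\frac43,\ \frac{K-1}{K-\alpha+1}\Big\}\,R^\star_{\rm u}(t).$$
*In particular, $R^\star_{\rm u}=\overline R$ when $\alpha=2$.*

Part 1 is proved in Section III-C and Part 2 in the Appendix.

**Remark 2 (Cost of selfishness).** At the integer points of Part 1, the two theorems give
$$\frac{R^\star_{\rm s}(t)}{R^\star_{\rm u}(t)}=1+\frac{t\beta(\alpha-1-t)}{\alpha(K-t)}.$$
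The results of [4] imply only that the ratio is at least this value. For $(K,\alpha)=(3,2)$, our model is the three-user ring of [5] without region-specific files, and Theorem 2 agrees with the tradeoff found there.

### A. Achievability Proof of Theorem 1

**Example 1 ($K=4$, $\alpha=3$, $t=1$).** Each file has three subfiles, one cached by each member of its audience. Suppose that users $1,2,3,4$ request files $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ with audiences $\{1,2,3\}$, $\{2,3,4\}$, $\{1,3,4\}$, $\{1,2,4\}$, respectively. Write $\mathsf A_j$ for the subfile of $\mathsf A$ cached by user $j$, and similarly for the other files.

Take distinct field elements $a_1,\dots,a_4$ and the polynomials $e_k=z-a_k$. Define
$$\begin{aligned}
X_1&=\mathsf A_2e_2+\mathsf A_3e_3-\mathsf C_1e_3-\mathsf D_1e_4,\\
X_2&=\mathsf B_3e_3+\mathsf B_4e_4-\mathsf A_2e_1-\mathsf D_2e_4,\\
X_3&=\mathsf C_1e_1+\mathsf C_4e_4-\mathsf A_3e_1-\mathsf B_3e_2,\\
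X_4&=\mathsf D_1e_1+\mathsf D_2e_2-\mathsf B_4e_2-\mathsf C_4e_3.
\end{aligned}$$
User $k$ knows the last two terms of $X_k$. Any two of the polynomials $e_j$ are linearly independent, so $X_k$ reveals the two subfiles that user $k$ lacks.

Every subfile appears twice in $\sum_ke_kX_k$, with opposite coefficients, so this sum is zero. The server sends $X_1$, $X_2$ and the coefficient of $z$ in $X_3$. Evaluating the sum at $z=a_4$ gives $X_3(a_4)$, and hence $X_3$. The same identity then gives $X_4$. Five symbols are sent, and the load is $5/3=R_{\rm sel}(1)$. □

We now treat any integer $t\in[\alpha-1]$ and any demand vector.

*Placement.* Split each file $W_n$ into equal subfiles $W_{n,\mathcal T}$, one for each $t$-subset $\mathcal T$ of $\mathcal S(n)$. User $k$ caches those with $k\in\mathcal T$. This placement is selfish, and each cache holds $\frac{N\alpha}{K}\cdot\frac t\alpha=M$ files.

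View the subfiles as strings over a field $\mathbb F$ with distinct elements $a_1,\dots,a_K$. The scheme acts symbol by symbol, so we describe it for one symbol per subfile. Let
$$E=\mathbb F^{\alpha-1},\qquad e_k=(1,a_k,\dots,a_k^{\alpha-2}).$$
Any $\alpha-1$ of these vectors form a basis of $E$. Hence, for every $(\alpha-1)$-set $\mathcal B\subseteq[K]$ and every $h$,
$$\{e_{\mathcal T}:\mathcal T\subseteq\mathcal B,\ |\mathcal T|=h\}\ \text{ is a basis of }\Lambda^hE.\tag{5}$$

*Delivery.* Let $\mathcal I$ be the set of pairs $(k,\mathcal T)$ with $\mathcal T\subseteq\mathcal S(d_k)\setminus\{k\}$ and $|\mathcal T|=t$. The missing subfiles are $w_{k,\mathcal T}=W_{d_k,\mathcal T}$ for $(k,\mathcal T)\in\mathcal I$. For $j\in[K]$, define
$$X_j=\sum_{\mathcal T:\,(j,\mathcal T)\in\mathcal I}w_{j,\mathcal T}\,e_{\mathcal T}-\sum_{(k,\mathcal T)\in\mathcal I:\,j\in\mathcal T}w_{k,\mathcal T}\,e_{\mathcal T[j\to k]}\ \in\Lambda^tE,\tag{6}$$
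and let
$$Y=\sum_{(k,\mathcal T)\in\mathcal I}w_{k,\mathcal T}\ e_k\wedge e_{\mathcal T}\ \in\Lambda^{t+1}E.\tag{7}$$
The server broadcasts $X_1,\dots,X_{\beta+1}$ and $Y$. The number of symbols is (4), so the load is $R_{\rm sel}(t)$.

*Decoding.* We first show that the broadcast determines every $X_j$. Define a linear map $\partial:\Lambda^{t+1}E\to E\otimes\Lambda^tE$ by
$$\partial(v_0\wedge\dots\wedge v_t)=\sum_{i=0}^t(-1)^i\,v_i\otimes(v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_t),$$
where the hat marks an omitted factor. The right side is multilinear and vanishes when two adjacent arguments are equal. Thus $\partial$ is well defined in every characteristic.

For $i\ge1$, moving $v_0$ to the place of the omitted $v_i$ introduces the sign $(-1)^{i-1}$. Therefore
$$\partial(e_k\wedge e_{\mathcal T})=e_k\otimes e_{\mathcal T}-\sum_{j\in\mathcal T}e_j\otimes e_{\mathcal T[j\to k]}.$$
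Multiplying by $w_{k,\mathcal T}$ and summing over $\mathcal I$ gives
$$\partial Y=\sum_{j\in[K]}e_j\otimes X_j.\tag{8}$$

Let $\mathcal B=[\beta+2:K]$, which has $\alpha-1$ elements, and let $(e_j^*)_{j\in\mathcal B}$ be the basis dual to $(e_j)_{j\in\mathcal B}$. Applying $e_j^*\otimes\mathrm{id}$ to (8) yields
$$X_j=(e_j^*\otimes\mathrm{id})\,\partial Y-\sum_{i\in[\beta+1]}e_j^*(e_i)\,X_i,\qquad j\in\mathcal B.\tag{9}$$

Hence every user $j$ knows $X_j$. Each subfile in the second sum of (6) has $j\in\mathcal T$, so user $j$ can cancel that sum. By (5) applied to $\mathcal S(d_j)\setminus\{j\}$, the first sum determines all the subfiles $w_{j,\mathcal T}$. This completes the achievability proof.

**Remark 3 (Other demand structures).** The scheme does not require distinct demands or a symmetric library. It achieves $R_{\rm sel}(t)$ whenever every file has an audience of size $\alpha$ and every user can store a fraction $t/\alpha$ of its demand set.

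### B. Converse Proofs: Selection of the Inequalities

Fix an uncoded placement and a delivery scheme of load $R$. A bit has *type* $(s,r)$ if it is cached by $s$ users in the audience of its file and by $r$ other users. Here $s\in[0:\alpha]$ and $r\in[0:\beta]$, and we always write $m=s+r$. If $x_{s,r}$ is the fraction of library bits of type $(s,r)$, then
$$\sum_{s,r}x_{s,r}=1,\qquad\sum_{s,r}m\,x_{s,r}\le t.\tag{10}$$

**Example 2 ($K=4$, $\alpha=3$, $t=1$).** Each file has one user outside its audience. Lemma 1 below provides one inequality for each position $o\in\{2,3,4\}$ assigned to that user. In it, $x_{0,1}$ has coefficient $o-1$. The coefficient of $x_{1,0}$ is the average of $i-1$ over $i\in[4]\setminus\{o\}$. After dropping the terms with $m\ge2$, the three inequalities are
$$\begin{aligned}
R&\ge4x_{0,0}+\tfrac53x_{1,0}+x_{0,1},\\
R&\ge4x_{0,0}+\tfrac43x_{1,0}+2x_{0,1},\\
R&\ge4x_{0,0}+x_{1,0}+3x_{0,1}.
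\end{aligned}$$
For a selfish placement, the first inequality and (10) give $R\ge5/3$.

For a general placement, the uniform average of the three gives only $R\ge4/3$. The weights $(\frac23,\frac16,\frac16)$ make the last two coefficients equal, and give
$$R\ge4x_{0,0}+\tfrac32(x_{1,0}+x_{0,1})\ge4-\tfrac52t=\tfrac32.$$
This is the MAN load. □

In general, let $\Omega\subseteq[K]$ be a set of $\alpha$ positions with $1\in\Omega$. Let $\mathcal P$ be the union of a uniform $s$-subset of $\Omega$ and an independent uniform $r$-subset of $[K]\setminus\Omega$. With the convention $\min\emptyset=K+1$, define
$$V_\Omega(s,r)=\mathbb E[\min\mathcal P-1].$$

**Lemma 1.** *For every such $\Omega$, we have $R\ge\sum_{s,r}x_{s,r}V_\Omega(s,r)$.*

*Proof.* We first construct distinct $\alpha$-sets $\mathcal Q_1,\dots,\mathcal Q_K\subseteq[K]$ such that
$$i\in\mathcal Q_i,\qquad|\mathcal Q_i\cap[i]|=|\Omega\cap[i]|.\tag{11}$$
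For $i\notin\Omega$, take $\mathcal Q_i=(\Omega\setminus\{1\})\cup\{i\}$. These sets satisfy (11), are distinct, and do not contain $1$.

For the other positions, fix $o\notin\Omega$. Let $\sigma$ be the cyclic permutation of $\Omega\cup\{o\}$ that visits the elements below $o$ in increasing order, then those above $o$ in decreasing order, and then $o$. Thus $\sigma(o)=1$. For $i\in\Omega$, take $\mathcal Q_i=(\Omega\cup\{o\})\setminus\{\sigma(i)\}$. The elements $o$ and $\sigma(i)$ are both larger than $i$ or both smaller than $i$, so (11) holds. These sets are distinct, and all of them contain $1$.

Now draw a uniform order $(u_1,\dots,u_K)$. Let user $u_i$ request a uniformly chosen file with audience $\{u_j:j\in\mathcal Q_i\}$. The demands are admissible and distinct, so (2) holds for every outcome.

For fixed $i$, the file $d_{u_i}$ is uniform over the library. Put $h=|\Omega\cap[i]|$. Given that file, $\{u_1,\dots,u_i\}$ consists of a uniform $h$-subset of its audience and an independent uniform $(i-h)$-subset of the other users. A bit of type $(s,r)$ in that file is therefore counted in the $i$-th term of (2) with probability $\Pr\{\mathcal P\cap[i]=\emptyset\}$. These probabilities sum over $i$ to $V_\Omega(s,r)$, so taking the expectation of (2) proves the lemma. ∎

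It remains to choose the weights. Fix $\tau\in[0:\alpha-1]$ and put $\ell=\alpha-1-\tau$. Draw $\Omega$ as follows.

1. Arrange $\beta$ white balls and $\ell$ black balls in a uniformly random row. Let $J$ be the number of white balls before the first black one, with $J=\beta$ if $\ell=0$.
2. Let $\Omega$ consist of position $1$ and a uniform $(\alpha-1)$-subset of $[J+2:K]$.

Write $V_\tau=\mathbb E[V_\Omega]$. By Lemma 1,
$$R\ge\sum_{s,r}x_{s,r}V_\tau(s,r).\tag{12}$$
The weights in Example 2 are those for $\tau=1$.

**Lemma 2.** *Let $\Delta=m-\tau$, $\eta=\frac{\beta-r}{\ell+r+1}$ and $\theta=\frac r{\ell+r}$, with $\theta=0$ if $r=0$. Then*
$$V_\tau(s,r)=\frac{\alpha-s}{\alpha(m+1)}\Big[(1+\eta)(\alpha+\Delta)-(1-\theta)\Delta\Big].\tag{13}$$
*Equivalently,*
$$V_\tau(s,r)=R_{\rm MAN}(m)+\frac{\Delta\,\big[(\alpha-s)\theta-s\eta\big]}{\alpha(m+1)}.\tag{14}$$

*Proof.* We use the following elementary fact. If $b$ out of $n$ places in a row are chosen uniformly, the expected number of places before the first chosen one is $(n-b)/(b+1)$. For $b=0$, all $n$ places are counted.

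With probability $s/\alpha$ we have $1\in\mathcal P$, which contributes zero. Condition on $1\notin\mathcal P$. Identify the white balls, in order, with the positions outside $\Omega$, and mark the $r$ balls whose positions lie in $\mathcal P$. Call a ball *special* if it is black or marked. Let $H$ be the number of balls before the first special one, so that $\mathbb E[H]=\eta$.

The event that the first special ball exists and is marked has probability $\theta$. It is independent of $H$, because the order of the special balls is independent of the places that they occupy. On this event, $\min\mathcal P-1=1+H$.

On the complementary event, $J=H$ and $\mathcal P$ avoids $[H+1]$. Given this event and $H$, the law of $\mathcal P$ is invariant under permutations of $[H+2:K]$. Hence $\mathcal P$ is a uniform $m$-subset of these $K-1-H$ positions. It follows that
$$V_\tau(s,r)=\Big(1-\frac s\alpha\Big)\Big[1+\eta+(1-\theta)\frac{K-1-m-\eta}{m+1}\Big].$$
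Equation (13) now follows from the identities
$$K-1-m-\eta=(\ell+r)(1+\eta)-\Delta,\qquad(1-\theta)(\ell+r)=\ell,\qquad m+1+\ell=\alpha+\Delta.$$
Finally, $K-m=(\alpha-s)(1+\eta)+\eta\Delta$. Subtracting $(K-m)/(m+1)$ from (13) gives (14). ∎

For $r=0$, equation (13) becomes
$$V_\tau(m,0)=\frac{\alpha-m}{\alpha}\cdot\frac{K+m\eta_0}{m+1},\qquad\eta_0=\frac\beta{\ell+1}.\tag{15}$$
When $\tau=\alpha-1$, the right side equals $R_{\rm sel}(m)$. A selfish placement has only types with $r=0$. Thus (10), (12) and Jensen's inequality recover the converse in Theorem 1.

### C. Converse Proof of Theorem 2: Exact Optimality

By (14), $V_\tau(s,r)=R_{\rm MAN}(\tau)$ for every type with $m=\tau$. We show that the other types lie above a suitable line through this point.

First let $t\in[0,1]$, and take $\tau=1$. The function $K-\frac{K+1}2m$ equals $V_1(s,r)$ for $m\le1$ and is negative for $m\ge2$. By (10) and (12), $R\ge K-\frac{K+1}2t$. Memory sharing between the first two MAN points achieves this load.

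Next let $t$ be an integer with $(t+1)^3\le\alpha(\alpha-t)$, and take $\tau=t$. We claim that every type satisfies
$$V_t(s,r)\ge R_{\rm MAN}(t)-\frac{K+1}{(t+1)^2}\,\Delta.\tag{16}$$
Since $R_{\rm MAN}(m)=\frac{K+1}{m+1}-1$, we have
$$R_{\rm MAN}(m)-R_{\rm MAN}(t)+\frac{K+1}{(t+1)^2}\Delta=\frac{(K+1)\Delta^2}{(m+1)(t+1)^2}.$$
By (14), the claim is therefore equivalent to
$$\frac{(K+1)\Delta^2}{(t+1)^2}+\frac\Delta\alpha\big[(\alpha-s)\theta-s\eta\big]\ge0.\tag{17}$$
This is clear for $\Delta=0$.

If $\Delta\ge1$, then $s\le t+\Delta\le(t+1)\Delta$ and $\eta\le\beta/(\alpha-t)$. Hence
$$\frac{\Delta s\eta}{\alpha}\le\frac{(t+1)\beta\Delta^2}{\alpha(\alpha-t)}\le\frac{\beta\Delta^2}{(t+1)^2},$$
which gives (17).

If $\Delta\le-1$, then $r\le t$. Hence
$$\theta\le\frac t{\ell+1}=\frac t{\alpha-t}\le\frac\alpha{(t+1)^2}\le\frac{(K+1)|\Delta|}{(t+1)^2},$$
which again gives (17).

By (10), the average of $\Delta$ under $x_{s,r}$ is at most zero. Substituting (16) into (12) yields $R\ge R_{\rm MAN}(t)$. Since $R^\star_{\rm u}(t)\le\overline R(t)\le R_{\rm MAN}(t)$, Part 1 of Theorem 2 follows.

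## IV. Extension to Shared-Cache Systems

We now combine the demand structure with the shared-cache model of Parrinello, Ünsal and Elia [15]. There are $K$ cache nodes. A user attached to node $k$ reads that cache at no cost and requests a file in $\mathcal D_k$.

An occupancy profile $L_1\ge\dots\ge L_K\ge0$ is given. After the placement, an arbitrary order $(u_1,\dots,u_K)$ of the nodes is revealed, and node $u_i$ serves $L_i$ users. The load is the worst case over these orders and over the demands.

**Theorem 3.** *If $f\ge L_1$, the optimal load under selfish uncoded placement is the lower convex envelope of the points $(t,R_{\mathbf L}(t))$, $t\in[0:\alpha]$, where*
$$R_{\mathbf L}(t)=\frac1{\binom\alpha t}\sum_{i\in[K]}L_i\binom{\min\{K-i,\alpha-1\}}{t}.$$

*Proof.* *Achievability.* The cases $t=0$ and $t=\alpha$ are immediate. Otherwise, use the placement of Section III-A, and relabel the nodes so that $u_i=i$. As in [15], deliver in rounds, each of which serves one remaining user at every node that still has one.

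In any round, the active nodes form a set $[p]$. Put $w_{k,\mathcal T}=0$ for $k>p$ in (6) and (7). Expand $Y$ in the basis (5) associated with $\mathcal B=[\beta+2:K]$. The server sends $X_j$ for $j\le\min\{p,\beta+1\}$. It also sends the coefficient of $e_{\mathcal V}$ in $Y$ for each $(t+1)$-set $\mathcal V\subseteq\mathcal B$ that contains an active node.

If some $j\in\mathcal B$ is active, then $X_1,\dots,X_{\beta+1}$ have all been sent. Moreover, $(e_j^*\otimes\mathrm{id})\partial e_{\mathcal V}=0$ unless $j\in\mathcal V$. Hence (9) still gives $X_j$, and every active user decodes.

Counting the sets $\mathcal V$ by their smallest element shows that the round uses $\sum_{i\in[p]}\binom{\min\{K-i,\alpha-1\}}t$ symbols. Node $i$ is active in $L_i$ rounds, so the total load is $R_{\mathbf L}(t)$.

*Converse.* Use the random order and the sets $\mathcal Q_i$ of Lemma 1 with $\Omega=\{1\}\cup[\beta+2:K]$. Let node $u_i$ serve $L_i$ users, who request a uniform $L_i$-subset of the files with audience $\{u_j:j\in\mathcal Q_i\}$. All requested files are distinct, so (2) holds with the files of each node treated as one message.

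Exactly $\min\{K-i,\alpha-1\}$ positions of $\Omega$ exceed $i$. For type $(s,0)$, this gives
$$\Pr\{\mathcal P\cap[i]=\emptyset\}=\binom{\min\{K-i,\alpha-1\}}s\Big/\binom\alpha s.$$
Averaging as in Lemma 1 yields $R\ge\sum_sx_{s,0}R_{\mathbf L}(s)$. The envelope is convex and nonincreasing, so (10) completes the proof. ∎

**Remark 4 (Inactive users).** The placement does not depend on the profile. Taking $L_i\in\{0,1\}$ gives the exact selfish tradeoff when only a given number of users, whose identities are unknown during placement, make a request.

## V. Conclusions

We determined the optimal worst-case load of selfish uncoded caching with symmetric demand sets, for dedicated caches and for shared caches. For arbitrary uncoded placement, a weighted selection of acyclic inequalities shows that knowing the demand sets gives no gain over the MAN scheme at the integer redundancies up to about $\alpha^{2/3}$. It also determines the optimal load within a factor of $4/3$ everywhere. The exact value of $R^\star_{\rm u}$ outside the ranges in Theorem 2 is not determined here, and our converse bounds do not cover coded placement.

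## Appendix: Proof of Part 2 of Theorem 2

Extend $\overline R$ by zero beyond $\alpha$. The resulting function is convex and nonincreasing, and $\overline R(m)\le R_{\rm MAN}(m)$ for $m\in[0:K]$.

Suppose that some $\tau$ and $c>0$ satisfy $V_\tau(s,r)\ge c\,\overline R(m)$ for all types. Then (10), (12) and Jensen's inequality give $R^\star_{\rm u}(t)\ge c\,\overline R(t)$. The condition is trivial for $m\ge\alpha$, so we assume $m\le\alpha-1$ below.

### A. The Factor $(K-1)/(K-\alpha+1)$

Take $\tau=\alpha-1$, so that $\ell=0$ and $\Delta\le0$. If $r=0$, then (14) gives $V_\tau(s,0)\ge R_{\rm MAN}(m)\ge\overline R(m)$.

If $r\ge1$, then $\theta=1$, and (13) gives
$$V_\tau(s,r)=\Big(1-\frac s\alpha\Big)\frac{\beta+1}{r+1}.$$
By monotonicity and convexity,
$$\overline R(m)\le\overline R\Big(\big(1-\tfrac s\alpha\big)r+\tfrac s\alpha\,\alpha\Big)\le\Big(1-\frac s\alpha\Big)\overline R(r)\le\Big(1-\frac s\alpha\Big)\frac{K-1}{r+1}.$$
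Thus $c=(\beta+1)/(K-1)\le1$ works for all types.

### B. The Factor $4/3$

Take $\ell=\lfloor(\alpha+1)/4\rfloor$ and $\tau=\alpha-1-\ell$. Then $\alpha=4\ell+\rho$ with $\rho\in\{-1,0,1,2\}$. We show that $c=3/4$ works.

*Case $m\le\tau$.* Here $\Delta\le0$, and (14) gives
$$V_\tau(s,r)\ge R_{\rm MAN}(m)\Big(1-\theta\,\frac{\tau-m}{K-m}\Big).$$
If $r=0$, then $\theta=0$ and we are done. If $r\ge1$, we use $r\le m$ and $r\le\beta$ to get
$$\theta\,\frac{\tau-m}{K-m}\le\theta\,\frac{\tau-r}{K-r}\le\frac{r(\tau-r)}{\alpha(\ell+r)}.$$
The last expression is at most $1/4$, because
$$\alpha(\ell+r)-4r(\tau-r)=4(r-\ell)^2-\rho(r-\ell)+(4-2\rho)r\ge0.$$
This inequality holds since $r-\ell$ is an integer and $|\rho|\le2$.

*Case $\tau<m\le\alpha-1$.* Here $\Delta>0$ and $s\eta\le m\eta_0$, so (14) gives $V_\tau(s,r)\ge V_\tau(m,0)$. The ratio $(K+m\eta_0)/(m+1)$ decreases in $m$, and $K=\alpha+(\ell+1)\eta_0$. Hence (15) gives
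$$V_\tau(s,r)\ge(\alpha-m)\,\frac{\alpha(1+\eta_0)+\ell\eta_0}{\alpha^2}.$$
The chord from $(\tau,R_{\rm MAN}(\tau))$ to $(\alpha,0)$ gives
$$\overline R(m)\le(\alpha-m)\,\frac{1+\eta_0}{\alpha-\ell}.$$
Since $\eta_0/(1+\eta_0)=\beta/(\beta+\ell+1)\ge1/(\ell+2)$, we obtain
$$\frac{V_\tau(s,r)}{\overline R(m)}\ge\Big(1-\frac\ell\alpha\Big)\Big(1+\frac{\ell}{\alpha(\ell+2)}\Big).\tag{18}$$

If $\rho\ge0$, the first factor in (18) is already at least $3/4$.

If $\rho=-1$ and $\ell\ge2$, the right side of (18) equals
$$\frac34-\frac1{4\alpha}+\frac1\alpha\cdot\frac{3\ell-1}{4\ell-1}\cdot\frac\ell{\ell+2}.$$
Each of the last two fractions is at least $1/2$, so the whole expression is at least $3/4$.

The remaining case is $\alpha=3$ and $m=2$. Here (15) gives $V_\tau(s,r)\ge(2K-3)/9$. For $K=4$, this exceeds $\frac34R_{\rm MAN}(2)=\frac12$. For $K\ge5$, it exceeds $\frac34\cdot\frac{K-1}4$, and the chord bound gives $\overline R(2)\le\frac{K-1}4$. This completes the proof. ∎

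## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014.

[2] K. Wan, D. Tuninetti, and P. Piantanida, "An index coding approach to caching with uncoded cache placement," *IEEE Trans. Inf. Theory*, vol. 66, no. 3, 2020.

[3] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," *IEEE Trans. Inf. Theory*, vol. 64, no. 2, 2018.

[4] F. Brunero and P. Elia, "Unselfish coded caching can yield unbounded gains over symmetrically selfish caching," arXiv:2109.04807, 2021. See also "Coded caching does not generally benefit from selfish caching," arXiv:2202.03032, 2022.

[5] K. Wan, M. Cheng, M. Kobayashi, and G. Caire, "On the optimal memory-load tradeoff of coded caching for location-based content," arXiv:2109.06016, 2021.

[6] C.-H. Chang and C.-C. Wang, "Coded caching with full heterogeneity: Exact capacity of the two-user/two-file case," in *Proc. IEEE ISIT*, 2019.

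[7] C.-H. Chang, C.-C. Wang, and B. Peleato, "On coded caching for two users with overlapping demand sets," in *Proc. IEEE ICC*, 2020.

[8] S. Wang and B. Peleato, "Coded caching with heterogeneous user profiles," in *Proc. IEEE ISIT*, 2019.

[9] F. Brunero and P. Elia, "On the optimality of coded caching with heterogeneous user profiles," arXiv:2210.06066, 2022.

[10] Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, vol. 57, no. 3, 2011.

[11] Y. Birk and T. Kol, "Informed-source coding-on-demand (ISCOD) over broadcast channels," in *Proc. IEEE INFOCOM*, 1998.

[12] M. Elyasi and S. Mohajer, "Determinant coding: A novel framework for exact-repair regenerating codes," *IEEE Trans. Inf. Theory*, vol. 62, no. 12, 2016.

[13] I. Duursma, X. Li, and H.-P. Wang, "Multilinear algebra for distributed storage," *SIAM J. Appl. Algebra Geom.*, vol. 5, no. 3, 2021.

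[14] K. Wan, H. Wei, M. Cheng, and G. Caire, "The exact optimal delivery scheme for the cyclically $L$-separated placement in multi-access coded caching," arXiv:2611.21006, 2026.

[15] E. Parrinello, A. Ünsal, and P. Elia, "Fundamental limits of coded caching with multiple antennas, shared caches and uncoded prefetching," *IEEE Trans. Inf. Theory*, vol. 66, no. 4, 2020.
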